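\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HMto}{\check{HM}}
\newcommand{\HMbar}{\overline{HM}}

\title[Wahl type rational blow-downs from four sections]{Wahl type rational blow-downs from four sections of a ruled surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Michalogiorgaki's theorem that blowing down Wahl type plumbing trees yields exotic smooth structures on $\CP^2\sharp k\CPb$ for $6\le k\le 9$. All four values of $k$ come from one configuration: four sections and three fibers of $\CP^1\times\CP^1$. No elliptic fibration or knot surgery is needed. We include a proof of the formula for surgery along monopole L--spaces in its general form.
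\end{abstract}

\maketitle

\section{Introduction}

The rational blow-down of Fintushel and Stern \cite{FS1} became a source of small exotic 4--manifolds with the work of Park \cite{Pa} and of Stipsicz and Szab\'o \cite{SS}. Their constructions remove linear chains of spheres. Michalogiorgaki \cite{Mi} showed that the star-shaped trees found by Wahl \cite{Wa} can be used instead.

\begin{main}
For each $k\in\{6,7,8,9\}$, rationally blowing down a Wahl type plumbing tree in a rational surface gives a smooth 4--manifold that is homeomorphic, but not diffeomorphic, to $\CP^2\sharp k\CPb$.
\end{main}

The proof in \cite{Mi} combines a formula for surgery along monopole L--spaces with four separate constructions. These use elliptic fibrations with $I_3$, $I_5$ and $I_7$ fibers and, to reach $k=6$, knot surgery in a double node neighborhood \cite{FS2}. Each also needs an auxiliary homology class to locate the right chamber.

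Here we use a single construction. We take three horizontal and three vertical lines in $\CP^1\times\CP^1$, together with the graph of a rational function of degree $n=10-k$. Blowing up turns these seven curves into a Wahl type tree with three equal legs. Exceptional spheres at the ends of the legs give simple connectivity. The coefficients of the new canonical class form an arithmetic progression along each leg, and its degree on a fiber decides the chamber. We do not claim that the resulting manifolds are those of \cite{Mi}.

The surgery formula, Theorem~\ref{thm:surgery} below, is Theorem~1 of \cite{Mi}; see \cite{Ro} for a Heegaard Floer analogue. Our proof follows the strategy of \cite{Mi}, shortened by lifting the relative invariant to $\HMbar$, and it works over $\Z$. Detecting exotic structures by the sign of the canonical class goes back to Park \cite{Pa}, and computing that class from discrepancies is the method of Lee and Park \cite{LP}. The closest construction without elliptic fibrations that we know is due to Mihajlovi\'c \cite{Mih}, who obtained $k=8,9$ from lines and conics using 4--valent graphs.

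\section{Seiberg--Witten invariants and monopole L--spaces}

We first state the standard facts that we use, and then prove the surgery formula.

\subsection{Seiberg--Witten invariants}\label{ss:sw}

Let $X$ be a closed, connected, oriented 4--manifold with $b_2^+\ge1$. For a spin$^c$ structure $\s$ put
\[
d(\s)=\tfrac14\bigl(c_1(\s)^2-2e(X)-3\,\mathrm{sign}(X)\bigr).
\]
The invariant $SW_X(\s)\in\Z$ is zero if $d(\s)$ is odd, and its sign depends on a homology orientation. We perturb the equations by adding a closed 2--form $\eta$ to the Chern form $\frac{i}{2\pi}F_A$. Reducible solutions then exist only if $c_1(\s)+[\eta]$ has an anti-self-dual harmonic representative.

If $b_2^+=1$, the classes of positive square in $H^2(X;\R)$ form two opposite cones. Choose one, $\cC$, and for a metric $g$ let $h_g\in\cC$ be the self-dual harmonic class of square one. The pairs $(g,\eta)$ with $(c_1(\s)+[\eta])\cdot h_g>0$ form a chamber, whose invariant we denote by $SW^{\cC}_X(\s)$. The other chamber belongs to $-\cC$. For a class $a$ with $a^2\ge0$ and $c_1(\s)\cdot a\ne0$, the invariant written $SW_{X,a}(\s)$ in \cite{Mi} is $SW_X^{\cC}(\s)$ for the cone whose closure contains $(c_1(\s)\cdot a)\,a$.

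We use two classical facts \cite{Wi,Ta}.
\begin{itemize}
\item[(S1)] Let $X$ be a K\"ahler surface with $b_2^+=1$, and let $\cC$ contain the K\"ahler class. Let $\s$ be the conjugate of the spin$^c$ structure of the complex structure, so that $c_1(\s)$ is the canonical class. Then $d(\s)=0$ and $SW_X^{\cC}(\s)=\pm1$.
\item[(S2)] If $b_2^+=1$, the metric $g$ has positive scalar curvature and $c_1(\s)\cdot h_g>0$, then the unperturbed equations have no solution. Hence $SW_X^{\cC}(\s)=0$.
\end{itemize}

\subsection{Monopole Floer homology}

A rational homology sphere $Y$ with a spin$^c$ structure $\ft$ has graded $\Z[U]$--modules $\HMbar(Y,\ft)$ and $\HMto(Y,\ft)$, finitely generated in each degree. There is a degree-preserving map $i_*\colon\HMbar\to\HMto$, which commutes with the maps induced by spin$^c$ cobordisms \cite{KM}. We call $Y$ a \emph{monopole L--space} if, with coefficients in some field $\F$, the map $i_*$ is onto for every $\ft$. By the long exact sequence this is the usual condition $j_*=0$. It does not depend on the orientation of $Y$.

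Suppose $X=Z\cup_YV$, where $V$ is negative definite (possibly with $b_2=0$) and $b_1(V)=0$. Let $\ft=\s|_Y$, and let $V^\circ\colon Y\to S^3$ be $V$ minus a ball. We need the following results of Kronheimer and Mrowka.
\begin{itemize}
\item[(F1)] $\HMbar(S^3)=\Z[U,U^{-1}]$, graded so that $U^{-j}$ has degree $2j$, and $i_*$ is an isomorphism in degrees $\ge0$ \cite[\S3.3]{KM}.
\item[(F2)] The map $\HMbar(V^\circ,\s)\colon\HMbar(Y,\ft)\to\HMbar(S^3)$ is a homogeneous isomorphism of $\Z[U]$--modules \cite[\S39.1]{KM}; compare \cite[Proposition~2.7]{KMOS}.
\item[(F3)] There is a homogeneous class $\psi\in\HMto(Y,\ft)$, independent of $V$ and $\s|_V$, such that $\HMto(V^\circ,\s)\psi$ has degree $d(\s)$ and
\[
\HMto(V^\circ,\s)\,\psi=SW_X(\s)\; i_*\bigl(U^{-d(\s)/2}\bigr).
\]
The right side is read as $0$ if $d(\s)$ is odd. This is the composition law for $\psi=\overrightarrow{HM}(Z^\circ,\s)(1)$, where $Z^\circ\colon S^3\to Y$ is $Z$ minus a ball \cite[\S\S3.5, 3.6 and 27]{KM}. If $b_2^+=1$, then $\psi$ depends on a cone $\cC$ and the formula computes $SW_X^{\cC}$.
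\end{itemize}

\begin{remark}\label{rem:cones}
We have an orthogonal splitting $H^2(X;\R)=H^2(Z;\R)\oplus H^2(V;\R)$. So when $b_2^+=1$, the cones of $X$ correspond to those of $Z$, for every $V$. In (F3), the hypothesis on $b_2^+$ serves only to exclude reducible solutions on $Z$ and on $X$ while the neck is stretched. When $b_2^+=1$ one takes $\eta$ supported in the interior of $Z$, with $[\eta]$ so deep in $\cC$ that $c_1(\s)+[\eta]$ lies in $\cC$, both on $Z$ and on $X$. A class of positive square is never anti-self-dual. So there are no reducibles, and the perturbation stays in the chamber of $\cC$ for every neck length.
\end{remark}

\subsection{Changing the negative definite piece}

\begin{theorem}\label{thm:surgery}
Let $X=Z\cup_YP$ and $X'=Z\cup_YB$ be closed 4--manifolds with $b_2^+\ge1$, where $Y$ is a monopole L--space and $P$, $B$ are negative definite with $b_1=0$. Let $\s$ and $\s'$ be spin$^c$ structures on $X$ and $X'$ that agree on $Z$ and satisfy $d(\s),d(\s')\ge0$. Then, for suitable homology orientations,
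\[
SW_X(\s)=SW_{X'}(\s').
\]
If $b_2^+=1$, this holds in the chambers of corresponding cones. In particular $SW_{X,a}(\s)=SW_{X',a}(\s')$ for every $a\in H^2(Z;\R)$ for which these are defined.
\end{theorem}

\begin{proof}
Let $\varphi_P,\varphi_B\colon\HMbar(Y,\ft)\to\Z[U,U^{-1}]$ be the two isomorphisms of (F2). They differ by a homogeneous automorphism of $\Z[U,U^{-1}]$, so
\begin{equation}\label{eq:unit}
\varphi_B=\varepsilon\,U^m\varphi_P,\qquad \varepsilon=\pm1,\quad m\in\Z .
\end{equation}
Since $\HMbar(Y,\ft)$ is torsion free and $i_*$ is onto over $\F$, the universal coefficient theorem gives $(\operatorname{coker}i_*)\otimes\F=0$. Hence $\operatorname{coker}i_*$ is finite in each degree, and $N\psi=i_*\xi$ for some integer $N>0$ and some homogeneous $\xi\in\HMbar(Y,\ft)$.

Apply (F3) to $P$ and to $B$. As $d(\s),d(\s')\ge0$, (F1) lets us cancel $i_*$, which leaves
\[
\varphi_P(\xi)=N\,SW_X(\s)\,U^{-d(\s)/2},\qquad
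\varphi_B(\xi)=N\,SW_{X'}(\s')\,U^{-d(\s')/2}.
\]
By \eqref{eq:unit}, $SW_{X'}(\s')=\varepsilon\,SW_X(\s)$. The sign $\varepsilon$ does not depend on $Z$ or on the cone, and we absorb it into the homology orientation of $X'$. The last assertion follows because $c_1(\s)\cdot a=c_1(\s')\cdot a$.
\end{proof}

\section{The topological construction}

From now on $n\in\{1,2,3,4\}$. Let $P_n$ be the plumbing on the star-shaped tree with a central $(-4)$--sphere and three legs, each of which reads, from the center outwards,
\[
\underbrace{-2,\ \dots,\ -2}_{n},\ -(n+3).
\]
This is the Wahl type tree $\Gamma_{n,n,n}$ in the notation of \cite{SSW}. It is negative definite and has $3n+4$ vertices. Write $Y_n=\partial P_n$.

\subsection{The tree in a rational surface}

Put $(c_1,c_2,c_3)=(0,1,\infty)$, with indices taken modulo $3$.

\begin{prop}\label{prop:lambda}
There is a rational function $\lambda$ of degree $n$ such that, for $i=1,2,3$,
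\begin{itemize}
\item if $n\ge2$, then $\lambda(c_i)=c_i$ with multiplicity exactly $n-1$;
\item if $n=1$, then $\lambda(c_i)\notin\{0,1,\infty\}$.
\end{itemize}
\end{prop}

The four functions are listed in the appendix.

\begin{prop}\label{prop:embed}
$P_n$ embeds, as a neighborhood of a union $D$ of complex curves, in a surface $X_n$ obtained from $\CP^1\times\CP^1$ by $2n+13$ blow-ups.
\end{prop}

\begin{proof}
In coordinates $(x,y)$ consider the sections and fibers
\[
S=\{y=\lambda(x)\},\qquad T_i=\{y=c_i\},\qquad F_i=\{x=c_i\}.
\]
We have $S^2=2n$, $S\cdot T_i=n$ and $T_i^2=0$, and the $T_i$ are disjoint. Proper transforms keep their names.

\emph{Step 1.} Blow up points of $S\cap T_i$, including infinitely near ones, until $S$ is disjoint from every $T_i$. This takes $3n$ blow-ups and leaves $S^2=T_i^2=-n$.

Exactly $n-1$ of these blow-ups lie over $x=c_i$, where they resolve the contact of $S$ with $T_i$. So the fiber over $c_i$ becomes a chain $L_i$ of $n$ spheres. One end of $L_i$ meets $S$ and $T_i$. The other end, which is $F_i$, meets $T_{i+1}$ and $T_{i+2}$. These four intersections are transverse and occur at distinct smooth points of $L_i$. The squares along $L_i$ are $-1,-2,\dots,-2,-1$ if $n\ge2$. If $n=1$, the two ends are the same sphere, of square $0$.

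\emph{Step 2.} For each $i$, blow up the two points $L_i\cap T_i$ and $L_i\cap T_{i+1}$. Now $L_i$ is a chain of $n$ spheres of square $-2$ that joins $S$ to $T_{i+2}$ and misses the other two sections. Each $T_i$ has been blown up twice more, so $T_i^2=-(n+2)$.

\emph{Step 3.} Blow up one general point of each $T_i$ and $4-n$ general points of $S$. Then $T_i^2=-(n+3)$ and $S^2=-4$.

The union $D$ of $S$, the $L_i$ and the $T_i$ is the required tree. The number of blow-ups is $3n+6+3+(4-n)=2n+13$.
\end{proof}

\subsection{The blow-down}

\begin{remark}\label{rem:ball}
Wahl \cite[(5.9.2)]{Wa} constructed a surface singularity with resolution $P_n$ and a smoothing whose Milnor fiber $B_n$ is a rational homology ball; see also \cite{SSW}. This is the ball used in the blow-down. Like every Milnor fiber, it has two further properties. It is built from handles of index at most $2$, so $\pi_1(Y_n)\to\pi_1(B_n)$ is onto. Also, the complex structures of $B_n$ and of the resolution induce the same spin$^c$ structure on $Y_n$.
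\end{remark}

Identify the neighborhood $P_n$ of $D$ with this resolution by a diffeomorphism that matches the oriented spheres. Put
\[
Z_n=X_n-\operatorname{int}P_n,\qquad X_n'=Z_n\cup_{Y_n}B_n .
\]

\begin{theorem}\label{thm:homeo}
$X_n'$ is homeomorphic to $\CP^2\sharp(10-n)\CPb$.
\end{theorem}

\begin{proof}
As $X_n$ is simply connected, $\pi_1(Z_n)$ is normally generated by the meridians of the components of $D$. The exceptional sphere created on $T_i$ in Step~3 meets $D$ transversely in one point, so the meridian of $T_i$ is trivial.

A generic smooth push-off of a component $C$ meets $D$ only in points of $C$ and in one point of each neighbor of $C$. Therefore, if the meridians of $C$ and of all its neighbors but one are trivial, so is the meridian of the remaining neighbor. Moving inwards from the $T_i$, we see that all meridians are trivial. Thus $\pi_1(Z_n)=1$, and $\pi_1(X_n')=1$ by Remark~\ref{rem:ball} and Van Kampen's theorem.

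We have $b_2^+(X_n')=1$ and
\[
b_2^-(X_n')=(2n+14)-(3n+4)=10-n .
\]
The signature $n-9$ is not divisible by $16$, so the intersection form is odd by Rokhlin's theorem. Freedman's classification \cite{Fr} finishes the proof.
\end{proof}

\section{The Seiberg--Witten invariant of the blow-down}

\begin{theorem}\label{thm:sw}
There are a spin$^c$ structure $\s'$ on $X_n'$ and a cone $\cC'$ such that $SW^{\cC'}_{X_n'}(\s')=\pm1$ and $c_1(\s')\cdot h>0$ for every $h\in\cC'$.
\end{theorem}

\begin{corollary}\label{cor:exotic}
$X_n'$ has no metric of positive scalar curvature. In particular, it is not diffeomorphic to $\CP^2\sharp(10-n)\CPb$.
\end{corollary}

\begin{proof}
Such a metric would force $SW^{\cC'}_{X_n'}(\s')=0$, by (S2). On the other hand, $\CP^2\sharp(10-n)\CPb$ has one, since positive scalar curvature is preserved by connected sums \cite{GL}.
\end{proof}

Theorem~\ref{thm:homeo} and Corollary~\ref{cor:exotic}, with $n=10-k$, give the Main Theorem.

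\begin{proof}[Proof of Theorem~\ref{thm:sw}]
Let $\s$ and $\cC$ be as in (S1) for the K\"ahler surface $X_n$, and let $K=c_1(\s)$ be its canonical class. Then $K^2=8-(2n+13)=-2n-5$, and $K\cdot C=-2-C^2$ for each component $C$ of $D$.

Since $H^2(P_n;\Z)$ is torsion free, the numbers $K\cdot C$ determine $\s|_{P_n}$. So it is the conjugate of the spin$^c$ structure of the resolution. By Remark~\ref{rem:ball}, $\s|_{Z_n}$ extends to a spin$^c$ structure $\s'$ on $X_n'$.

Identify $H^2(X_n';\R)=H^2(Z_n;\R)$ with the orthogonal complement of the components of $D$ in $H^2(X_n;\R)$, and let $\cC'$ be its intersection with $\cC$. Then $K'=c_1(\s')$ is the orthogonal projection of $K$. We claim that
\[
K'=K+\sum_{C\subset D}a_{j(C)}\,C,\qquad a_j=\frac{2n+3-j}{n+3},
\]
where $j(C)\in\{0,\dots,n+1\}$ is the distance from $S$ to $C$ in the tree. Indeed, the right side pairs with $S$, with a $(-2)$--sphere and with $T_i$ to give, respectively,
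\[
2-4a_0+3a_1,\qquad a_{j-1}-2a_j+a_{j+1},\qquad (n+1)+a_n-(n+3)a_{n+1},
\]
and all three numbers are zero.

Let $f$ be the class of a general fiber $\{x=\text{const}\}$. It has $K\cdot f=-2$, it meets each of $S,T_1,T_2,T_3$ once, and it misses the chains $L_i$. Hence
\begin{align*}
K'^2&=K'\cdot K=-2n-5+2a_0+3(n+1)a_{n+1}=n-1\ \ge\ 0,\\
K'\cdot f&=-2+a_0+3a_{n+1}=\frac{3(n+1)}{n+3}\ >\ 0 .
\end{align*}
The class $f$ has square zero and positive K\"ahler area, so it lies in the closure of $\cC$. The two inequalities then show that $K'$ is a nonzero class in the closure of $\cC$. As the intersection form is Lorentzian, $K'\cdot h>0$ for all $h\in\cC$, and in particular for all $h\in\cC'$.

By Theorem~\ref{thm:homeo}, $2e(X_n')+3\,\mathrm{sign}(X_n')=n-1=K'^2$. Thus $d(\s')=0=d(\s)$.

Finally, Kronheimer, Mrowka, Ozsv\'ath and Szab\'o \cite[\S9]{KMOS} show that a plumbing on a tree of spheres is bounded by a monopole L--space whenever $-C^2$ is at least the valence of $C$ at every vertex, with strict inequality at some vertex. Our tree satisfies this condition. So Theorem~\ref{thm:surgery} applies, and with (S1) it gives
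\[
SW^{\cC'}_{X_n'}(\s')=SW^{\cC}_{X_n}(\s)=\pm1 .\qedhere
\]
\end{proof}

\section{Appendix: the rational functions}

For $n=1$ take $\lambda=(2x+3)/(x+1)$, whose values at $0,1,\infty$ are $3,\frac52,2$. For the other degrees take
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|ccc}
n&2&3&4\\ \hline
\lambda&\dfrac{x(x-2)}{1-2x}&\dfrac{x^2(x-4)}{2-5x}&\dfrac{x^3(x-2)}{1-2x}\\
\lambda-1&\dfrac{(x-1)(x+1)}{1-2x}&\dfrac{(x-1)^2(x-2)}{2-5x}&\dfrac{(x-1)^3(x+1)}{1-2x}
\end{array}
\]
The row for $\lambda$ shows a zero at $0$ and a pole at $\infty$, both of order $n-1$. The row for $\lambda-1$ shows that $\lambda(1)=1$ with multiplicity $n-1$. This proves Proposition~\ref{prop:lambda}.

\end{document}
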